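\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ue}{u^\e}
\newcommand{\lame}{\lambda^\e}
\newcommand{\cH}{\mathcal H^{n-1}}
\newcommand{\iom}{\int_\Omega}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\newtheorem{thm}{Theorem}
\newtheorem{lemme}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{pro}{Proposition}

\title{Mass conserved Allen-Cahn equation: general initial data and convergence past singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the Rubinstein--Sternberg equation
$u_t=\Delta u+\e^{-2}(f(u)-\e\lambda(t))$ with Neumann boundary condition, where the multiplier $\lambda(t)$ keeps the mass constant. We prove convergence to volume preserving mean curvature flow in two forms, in every dimension. While the flow is smooth, convergence holds for all bounded initial data that tend to $\pm1$ locally uniformly off the initial interface, with an error estimate of optimal order. For bounded data of bounded energy, a subsequence converges for all time to an integral varifold solution of the flow. No convergence of the energy is assumed.
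\end{abstract}

\section{Introduction.}

Our subject is the behaviour for small $\e>0$ of the solution $\ue$ of
\begin{equation}\label{P}
(P^\e)\quad\left\{
\begin{array}{ll}
\ue_t=\Delta\ue+\e^{-2}\big(f(\ue)-\e\lame(t)\big)&\mbox{in }\Omega\times\R^+,\\
\partial_\nu\ue=0&\mbox{on }\partial\Omega\times\R^+,\\
\ue(\cdot,0)=g^\e&\mbox{in }\Omega,
\end{array}\right.
\end{equation}
where
$$\e\lame(t)=\av{f(\ue(\cdot,t))},\qquad \av{\phi}:=\frac1{|\Omega|}\iom\phi\,dx .$$
The domain $\Omega\subset\R^n$ is smooth and bounded, with outer normal $\nu$. We set $F(u)=-\int_{-1}^uf$ and assume that
\begin{gather}
f\in C^\infty(\R),\quad f(\pm1)=0,\quad f'(\pm1)<0,\quad F(1)=0,\quad F>0\mbox{ on }(-1,1),\label{f1}\\
uf(u)<0\mbox{ for }|u|>1,\qquad f(u)\to\mp\infty\mbox{ as }u\to\pm\infty.\label{f2}
\end{gather}
Both conditions hold for $f(u)=u-u^3$. The model is due to Rubinstein and Sternberg \cite{rs}. The average $\av{\ue}$ is constant in time, and
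\begin{equation}\label{energy}
E_\e(\ue(\cdot,t))+\int_0^t\!\!\iom\e(\ue_t)^2=E_\e(g^\e),
\end{equation}
where $E_\e(u)=\iom e_\e(u)$. The energy density and the discrepancy are
$$e_\e(u)=\frac{\e|\nabla u|^2}2+\frac{F(u)}\e,\qquad
\xi_\e(u)=\frac{\e|\nabla u|^2}2-\frac{F(u)}\e .$$
The formal analysis of \cite{rs} predicts that $\ue$ tends to $-1$ in a region $\Omega^-(t)$ and to $+1$ outside it. The interface $\gamma_t=\partial\Omega^-(t)$ should carry the energy $\sigma:=\int_{-1}^1\sqrt{2F}$ per unit area and move by
\begin{equation}\label{motion}
V=K-\bar K(t),\qquad \bar K(t)=\frac1{|\gamma_t|}\int_{\gamma_t}K\,d\cH .
\end{equation}
Here $V$ is the inward normal velocity and $K$ is the sum of the principal curvatures. Smooth solutions of (\ref{motion}) exist for a short time \cite{es}, but may become singular.

Bronsard and Stoth \cite{bs} justified this prediction under radial symmetry. For a general smooth solution of (\ref{motion}), Chen, Hilhorst and Logak \cite{chl} proved that \emph{there exist} initial data for which it holds. Their data must agree with a matched asymptotic expansion up to $\e^k$ in $L^2$, with $k>\max\{4,n\}$. The same method has since been applied to another multiplier \cite{aa}, to a stochastic perturbation \cite{fy} and to a coupling with a fluid \cite{am}. Kroemer and Laux \cite{kl} obtained the rate $O(\e)$ in $L^1$, for data of relative energy $O(\e^2)$, in Golovaty's model, where the multiplier is weighted by $\sqrt{2F(u)}$. The formation of layers in $(P^\e)$ at times of order $\e^2|\log\e|$ is studied in \cite{hmnw}.

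Our first result requires no initial profile and no bound on the energy. Given a smooth solution $\Gamma=\bigcup_{0\le t\le T}\gamma_t\times\{t\}$ of (\ref{motion}), let $d(x,t)$ be the signed distance to $\gamma_t$, negative in $\Omega^-(t)$, and let $\chi_\Gamma={\rm sign}\,d$.

\begin{thm}\label{th1}
Let $n\ge1$, and let $\Gamma$ be a smooth solution of (\ref{motion}) with $\Omega^-(t)\subset\subset\Omega$ for $t\in[0,T]$. For every $M\ge1$ there are $\eta_0>0$ and $C>0$ such that, if $0<\e\le\eta\le\eta_0$ and
\begin{equation}\label{hyp}
|g^\e-\chi_\Gamma(\cdot,0)|\le M\big(\eta+e^{-|d(\cdot,0)|/(M\eta)}\big)\quad\mbox{in }\Omega,
\end{equation}
then
\begin{equation}\label{est}
|\ue-\chi_\Gamma|\le C\big(\eta+e^{-|d|/(C\eta)}\big)\quad\mbox{in }\Omega\times[0,T].
\end{equation}
\end{thm}

\begin{cor}\label{cor1}
If $\{g^\e\}$ is uniformly bounded and $g^\e\to\chi_\Gamma(\cdot,0)$ locally uniformly in $\bar\Omega\setminus\gamma_0$, then $\ue\to\chi_\Gamma$ locally uniformly in $(\bar\Omega\times[0,T])\setminus\Gamma$.
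\end{cor}

Indeed, such data satisfy (\ref{hyp}) with a fixed $M$ and some $\eta=\eta_\e\to0$. Appendix B shows that the corollary fails if the data converge only pointwise, even with bounded energy.

One may take $\eta=\e$ for $g^\e=\tanh(d(\cdot,0)/\e)$, or for the step function itself. The transition layer then stays within $O(\e)$ of $\gamma_t$, and the $L^1$ error is $O(\e)$. This order is optimal, since $|\nabla\ue|\le C/\e$ for $t\ge\e^2$ while $\chi_\Gamma$ jumps.

Less is known once singularities appear. For the Allen-Cahn equation without constraint, Ilmanen \cite{il} and Tonegawa \cite{to} proved global convergence to an integral varifold flow; see \cite{mt,ka} for the Neumann problem. For $(P^\e)$, Laux and Simon \cite{ls} obtained a weak solution under the assumption that no energy is lost in the limit. Takasao proved unconditional results on the torus for two other equations: Golovaty's model when $n=2,3$ \cite{t1}, and a penalized version of it for all $n$ \cite{t2} (see also \cite{po}). The corresponding question for the Rubinstein--Sternberg equation is posed as an open problem in the introduction of \cite{t1}. Our second result answers it.

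\begin{thm}\label{th2}
Let $n\ge2$ and assume that, for some $M\geq1$,
\begin{equation}\label{hyp2}
|g^\e|\le M,\qquad E_\e(g^\e)\le M,\qquad|\av{g^\e}|\le1-1/M .
\end{equation}
Every sequence $\e\to0$ has a subsequence along which, for all $T>0$,
$$\ue\to\chi\mbox{ in }C([0,T];L^1(\Omega)),\qquad\lame\rightharpoonup\lambda\mbox{ in }L^2(0,T),$$
$\xi_\e(\ue)\to0$ in $L^1(\Omega\times(0,T))$, and $e_\e(\ue(\cdot,t))\,dx\rightharpoonup\mu_t$ as measures on $\bar\Omega$ for a.e.\ $t$. With $d\mu=d\mu_t\,dt$, there is $v\in L^2(\mu;\R^n)$ such that the following hold.
\begin{enumerate}
\item[(i)] $\chi(\cdot,t)\in BV(\Omega;\{\pm1\})$, the integral $\iom\chi(\cdot,t)$ is constant, and $\sigma|\nabla\chi(\cdot,t)|\le2\mu_t$ for a.e.\ $t$.
\item[(ii)] For a.e.\ $t$, $\mu_t=\sigma N_t\,\cH\llcorner\Sigma_t$, where $\Sigma_t\subset\bar\Omega$ is countably $(n-1)$-rectifiable and $N_t$ takes positive integer values. The field $v(\cdot,t)$ is normal to $\Sigma_t$.
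\item[(iii)] For a.e.\ $t$ and all $\psi\in C^1(\bar\Omega;\R^n)$ with $\psi\cdot\nu=0$ on $\partial\Omega$,
$$\int\dv_{\Sigma_t}\psi\,d\mu_t=-\int v\cdot\psi\,d\mu_t-\lambda(t)\iom\chi\dv\psi\,dx .$$
\item[(iv)] $\partial_t\chi+v\cdot\nabla\chi=0$ as measures in $\Omega\times\R^+$, and
$$\Big|\int(\zeta_t+v\cdot\nabla\zeta)\,d\mu\Big|\le C(T)\|\zeta\|_{L^\infty}\qquad\forall\zeta\in C_c^1(\R^n\times(0,T)).$$
\item[(v)] For a.e.\ $t$, $\displaystyle\ \mu_t(\bar\Omega)+\int_0^t\!\!\int|v|^2\,d\mu_s\,ds\le\liminf_{\e\to0}E_\e(g^\e)$.
\end{enumerate}
\end{thm}

In $\Omega$, therefore, $\{\mu_t\}$ is an $L^2$-flow with velocity $v$ in the sense of Mugnai and R\"oger \cite{mr1}, which is the notion of solution used in \cite{t1,t2}. Let $\mathbf H$ be its generalized mean curvature vector, and let $\mathbf n$ be the normal pointing into $\{\chi=1\}$. Then (iii) says that
$$v=\mathbf H+\frac{2\lambda}{\sigma N_t}\,\mathbf n$$
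on the reduced boundary of $\{\chi(\cdot,t)=1\}$, and that $v=\mathbf H$ on the rest of $\Sigma_t\cap\Omega$. It also contains the weak form of the right angle condition on $\partial\Omega$, which need not be convex. As in \cite{t1,t2}, we do not prove that $N_t=1$ or that the limit is unique after a singularity.

Both proofs start from the same change of unknown and run as follows.
\begin{enumerate}
\item Regard $\lame$ as a given function of time, so that the comparison principle applies. Map two spatially constant solutions affinely onto $\pm1$. In the new unknown, the multiplier acts only inside the transition layer.
\item For Theorem \ref{th1}, build barriers from the exact one-dimensional solution driven by the same $\lame$. Conservation of mass gives a strongly damped differential equation for the position of this front. No bound on $\lame$ of order one is needed.
\item For Theorem \ref{th2}, show that the discrepancy of the new unknown is bounded above by a square integrable function of time. Rectifiability and integrality can then be proved at each fixed time.
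\end{enumerate}

Section 2 introduces the change of unknown. Section 3 studies the one-dimensional front, and section 4 proves Theorem \ref{th1}. The estimates under a bound on the energy are derived in section 5. Section 6 treats a fixed time, and section 7 proves Theorem \ref{th2}.

\section{The normalized equation}

Throughout, $c$ and $C$ are positive constants independent of $\e$ and $\eta$. We write
$$k_\pm=-f'(\pm1),\qquad P=\sqrt{2F},\qquad\Phi(s)=\int_{-1}^sP .$$
On $[-1,1]$, $P$ is the product of $1-s^2$ and a smooth positive function, and $PP'=-f$. The standing wave $\theta_0$ is defined by $\theta_0'=P(\theta_0)$ and $\theta_0(0)=0$.

By (\ref{f2}), every bounded set lies in an interval $[A,B]$ on which $f(B)\le f\le f(A)$. Such an interval is invariant for $(P^\e)$, see \cite{rs}. Under (\ref{hyp}) or (\ref{hyp2}), the solution is therefore global, smooth for $t>0$, and satisfies $|\ue|\le C$. Parabolic $L^p$ estimates in the variables $(x/\e,t/\e^2)$ then give, for $t\ge\e^2$ and $x,y\in\bar\Omega$,
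\begin{equation}\label{reg}
\e|\nabla\ue|\le C,\qquad\e|\nabla\ue(x,t)-\nabla\ue(y,t)|\le C\,|(x-y)/\e|^{1/2}.
\end{equation}

Let $\alpha_-(t)<\alpha_+(t)$ be two solutions of
\begin{equation}\label{ode}
\e^2\alpha'=f(\alpha)-\e\lame(t),
\end{equation}
and set
$$m=\frac{\alpha_++\alpha_-}2,\qquad\ell=\frac{\alpha_+-\alpha_-}2,\qquad y_\pm=\alpha_\pm\mp1,\qquad\kappa=|y_+|+|y_-| .$$

\begin{lemme}\label{norm}
If $u$ solves $u_t=\Delta u+\e^{-2}(f(u)-\e\lame)$, in any dimension, then $\phi=(u-m)/\ell$ solves
\begin{equation}\label{phi}
\phi_t=\Delta\phi+\e^{-2}h(\phi,t),\qquad h(s,t)=f(s)+j(s,t),
\end{equation}
where $j(\pm1,t)=0$. Whenever $\kappa(t)\le1$,
\begin{equation}\label{j}
\|j\|_{C^2[-1,1]}+\|j/P\|_{C^1[-1,1]}\le C\kappa,\qquad\int_{-1}^1j\,ds=k_+y_++k_-y_-+O(\kappa^2).
\end{equation}
\end{lemme}
{\bf Proof.} Substituting $u=\frac{1+\phi}2\alpha_++\frac{1-\phi}2\alpha_-$ and using (\ref{ode}), we obtain (\ref{phi}) with
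$$h(s,t)=\frac1\ell\Big[f(m+\ell s)-\frac{1+s}2f(\alpha_+)-\frac{1-s}2f(\alpha_-)\Big].$$
This is a smooth function of $(s,y_+,y_-)$. It vanishes at $s=\pm1$ and equals $f(s)$ when $y_\pm=0$, which gives the first part of (\ref{j}). The second part follows from $\int_{-1}^1f=0$ and
$$\int_{-1}^1h\,ds=\ell^{-2}[F(\alpha_-)-F(\alpha_+)]-\ell^{-1}[f(\alpha_+)+f(\alpha_-)].$$

\section{The one-dimensional front}

In this section and the next, $\alpha_\pm$ are the solutions of (\ref{ode}) with $\alpha_\pm(t_0)=\pm1$, for some $t_0>0$. Let $q(z,t)$ be the bounded solution of
$$q_t=q_{zz}+\e^{-2}(f(q)-\e\lame(t))\quad(z\in\R,\ t>t_0),\qquad q(z,t_0)=\theta_0(z/\e).$$
By comparison, $\alpha_-<q<\alpha_+$. The next lemma holds however fast $\lame$ oscillates.

\begin{lemme}\label{front}
There are $\kappa_0,c,C>0$, depending only on $f$, with the following property. As long as $\kappa\le\kappa_0$, there is a $C^1$ function $X(t)$ with $|X(t_0)|\le C\e$ such that
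\begin{gather}
\e q_z\ge c\min\{\alpha_+-q,\ q-\alpha_-\},\label{steep}\\
|q-\alpha_\pm|+\e q_z+\e^2|q_{zz}|\le Ce^{-c|z-X|/\e}\quad\mbox{for }\pm(z-X)\ge0,\label{decay}\\
|\e\sigma X'+k_+y_++k_-y_-|(t)\le C\max_{[t_0,t]}\kappa^2.\label{speed}
\end{gather}
\end{lemme}
{\bf Proof.} By scaling we may take $\e=1$. Let $\phi=(q-m)/\ell\in(-1,1)$. By (\ref{phi}) and (\ref{j}), its first three $z$-derivatives are uniformly bounded. Fix $t_*$ and let $\kappa_*=\max_{[t_0,t_*]}\kappa$. We first show that
\begin{equation}\label{two}
e^{-C\kappa_*}P(\phi)\le\phi_z\le e^{C\kappa_*}P(\phi)\quad\mbox{on }\R\times[t_0,t_*].
\end{equation}
Set
$$\bar s=\frac1\sigma\int_{-1}^1sP(s)\,ds,\qquad\omega(s)=\frac1{P(s)^2}\int_{-1}^s(\bar s-r)P(r)\,dr .$$
The last integral is nonnegative and vanishes to second order at $s=\pm1$. Hence $\omega$ is smooth and nonnegative on $[-1,1]$, and $2P'\omega+P\omega'=\bar s-s$. For $|b|\le1$ put $P_b=e^{b\omega}P$ and
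$$\Psi_b:=P_b'+h/P_b=2P'\sinh(b\omega)+bP\omega'e^{b\omega}+e^{-b\omega}j/P .$$
Then $\partial_s\Psi_b=-b+O(b^2+\kappa_*)$. If $b=C_1\kappa_*$ with $C_1$ large, and $\kappa_0$ is small, we get $\partial_s\Psi_b\le0\le\partial_s\Psi_{-b}$. The bounded function $Z=\phi_z-P_b(\phi)$ satisfies
$$Z_t-Z_{zz}=h_s\phi_z-P_b'h+P_b''\phi_z^2=\big[h_s+P_b''(\phi_z+P_b)\big]Z+P_b^2\,\partial_s\Psi_b .$$
Since $\omega\ge0$, we have $Z\le0$ at $t_0$, and the maximum principle gives $Z\le0$ on $[t_0,t_*]$. In the same way $\phi_z\ge P_{-b}(\phi)$. This proves (\ref{two}), and (\ref{steep}) follows.

By (\ref{two}), $\phi(\cdot,t)$ has a unique zero $z_0(t)$, and $1-\phi^2+\phi_z\le Ce^{-c|z-z_0|}$. Interpolation with the bound on $\phi_{zzz}$ gives the same decay for $\phi_{zz}$, with a smaller $c$. Define $X$ by
$$\sigma X(t)=\int_\R\big(\sigma\mathbf 1_{\{z>0\}}-\Phi(\phi(z,t))\big)\,dz .$$
Then $|X-z_0|\le C$, which gives (\ref{decay}) and the bound on $X(t_0)$.

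Finally, at time $t_*$ use $s=\phi$ as variable and write $\phi_z=\varrho(s)P(s)$, so that $\varrho=1+O(\kappa_*)$. Since $\int_{-1}^1f=0$,
\begin{align*}
-\sigma X'&=\int_\R P(\phi)\phi_t\,dz=\int_\R\big(Ph-P'\phi_z^2\big)\,dz\\
&=\int_{-1}^1\Big\{f\,\big(\varrho+\varrho^{-1}-2\big)+\frac j\varrho\Big\}\,ds=\int_{-1}^1j\,ds+O(\kappa_*^2).
\end{align*}
Together with (\ref{j}), this is (\ref{speed}).

\section{Error estimate}

We now prove Theorem \ref{th1}, decreasing $\eta_0$ when needed. Choose $\delta>0$ such that $d$ is smooth on $\{|d|\le3\delta\}$ and this set does not meet $\partial\Omega$. We replace $d$ by a smooth odd nondecreasing function of $d$, of slope at most one, which equals $d$ for $|d|\le\delta$ and is constant for $\pm d\ge2\delta$. This preserves (\ref{hyp}) and changes only the constant in (\ref{est}). By (\ref{motion}),
\begin{equation}\label{dist}
|d_t-\Delta d+\bar K|\le C|d|,\qquad|\nabla d|=1\mbox{ if }|d|\le\delta,\qquad\partial_\nu d=0\mbox{ on }\partial\Omega .
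\end{equation}
Fix $\beta>0$ and $p_0\in(0,1/4)$ such that $f'\le-3\beta$ within distance $4p_0$ of $\pm1$.

\subsection{The initial layer}

\begin{lemme}\label{init}
There is a constant $\tau_0>0$ such that, with $t_0=\tau_0\e^2$, estimate (\ref{est}) holds on $[0,t_0]$ and $|\ue(\cdot,t_0)|\le1+p_0/4$.
\end{lemme}
{\bf Proof.} Let $\varpi=\eta+\sech(d(\cdot,0)/(M\eta))$ and $U=\tanh(d(\cdot,0)/\eta)$. Since $\e\le\eta$,
$$\e^2|\Delta\varpi|+\e^2|\Delta U|+|f(U)|+|U-\chi_\Gamma(\cdot,0)|\le C\varpi,\qquad\iom\varpi\le C\eta .$$
Put $R=\ue-U$ and $N(t)=1+\|R(\cdot,t)/\varpi\|_{L^\infty}$. Then $N(0)\le C$ and $\e|\lame|\le CN\eta\le CN\varpi$, so that $\e^2|R_t-\Delta R|\le CN\varpi$. The Neumann heat semigroup satisfies $e^{t\Delta}\varpi\le e^{Ct/\e^2}\varpi$. Duhamel's formula and Gronwall's inequality therefore give $N(t)\le Ce^{Ct/\e^2}$. As $|d(\cdot,t)-d(\cdot,0)|\le Ct$, this proves (\ref{est}) on $[0,\tau_0\e^2]$ for any fixed $\tau_0$.

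By (\ref{f2}), we can choose $\tau_0$ so that the solutions of $\dot\alpha=f(\alpha)$ starting from $\pm(2M+1)$ are within $p_0/8$ of $\pm1$ at time $\tau_0$. Since $\e|\lame|\le C\eta$ on $[0,t_0]$, the solutions of (\ref{ode}) with the same initial values are within $p_0/4$ of $\pm1$ at time $t_0$. They enclose $\ue$, and the lemma follows.

\subsection{Sub- and supersolutions}

Take $\alpha_\pm$, $q$ and $X$ from section 3, with this $t_0$, and set
$$X_0(t)=\int_{t_0}^t\bar K,\qquad Y=X-X_0,\qquad W(t)=\max_{[t_0,t]}(|Y|+\kappa),\qquad b(t)=\eta+\int_{t_0}^t|Y| .$$
Our aim is to show that $W\le C\eta$. We use the barriers
$$u^\pm(x,t)=q\big(d(x,t)+X_0(t)\pm a(t),\,t\big)\pm p(x,t).$$
Their form is that of \cite{fm,ch,ahm}, with $q$ in place of a travelling wave. Letting the forcing enter only through a continuous path is familiar from stochastic front propagation \cite{so}. We define
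\begin{gather*}
p=e^{-\beta(t-t_0)/\e^2}(A\eta+p_0\varpi_A)+A_1\e^2,\qquad\varpi_A=\sech\frac{d(\cdot,t_0)}{A\eta},\\
a'=A_2\big(a+|Y|+\e^{-1}e^{-\beta(t-t_0)/\e^2}\big),\qquad a(t_0)=2A\eta,
\end{gather*}
where the constants $A,A_1,A_2\ge1$ are chosen below, in this order. Then
\begin{equation}\label{ap}
\e\le a\le Cb,\qquad p\le2p_0,\qquad\iom p\le C\eta .
\end{equation}
Let $0<w_0<\min\{\kappa_0,p_0,\delta/2\}$, and let $[t_0,t_1]\subset[t_0,T]$ be the largest interval on which $W+a\le w_0$. The constants below do not depend on $w_0$.

\begin{lemme}\label{barrier}
For suitable $A,A_1,A_2$, we have $u^-\le\ue\le u^+$ in $\Omega\times[t_0,t_1]$.
\end{lemme}
{\bf Proof.} We treat $u^+$; the argument for $u^-$ is symmetric. By Lemma \ref{init} we can fix $A$ so large that $\e^2|\Delta\varpi_A|\le\beta\varpi_A$ and
\begin{gather*}
|\ue-\chi_\Gamma|\le A\eta+\tfrac{p_0}4\varpi_A\quad\mbox{for }t=t_0,\ |d|\ge A\eta,\\
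1-|\theta_0(s)|\le\tfrac{p_0}4\sech(s/A)\quad\mbox{for }|s|\ge A .
\end{gather*}
Consider the time $t_0$. Where $d\le-A\eta$, we have $\ue\le-1+p\le u^+$. Where $d\ge-A\eta$, we have $(d+2A\eta)/\e\ge\max\{A,|d|/\eta\}$, and so $u^+\ge1+A\eta+\frac34p_0\varpi_A$. Since $\sech1>1/2$, Lemma \ref{init} and the choice of $A$ give $\ue\le1+A\eta+\frac12p_0\varpi_A$. Thus $\ue\le u^+$ at $t_0$.

Let $\mathcal Lu=u_t-\Delta u-\e^{-2}(f(u)-\e\lame)$. With $q$ evaluated at $z=d+X_0+a$,
$$\mathcal Lu^+=q_z(d_t-\Delta d+\bar K+a')+q_{zz}(1-|\nabla d|^2)+p_t-\Delta p+\frac{f(q)-f(q+p)}{\e^2}.$$
Since $z-X=d+a-Y$, (\ref{decay}) gives $q_z|d|\le C+q_z(a+|Y|)$. The term containing $q_{zz}$ vanishes unless $|d|\ge\delta$. In that case $|z-X|\ge\delta/2$, so this term is bounded. Next, $p_t-\Delta p\ge-2\beta p/\e^2$. Finally,
$$f(q)-f(q+p)\ge(3\beta-C\e q_z)\,p .$$
Indeed, if $q$ is within $p_0$ of $\alpha_+$ or $\alpha_-$, then $f'\le-3\beta$ on $[q-p,q+p]$. Otherwise $\e q_z\ge cp_0$ by (\ref{steep}). Using (\ref{dist}), we arrive at
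$$\mathcal Lu^+\ge q_z\big(a'-C(a+|Y|)-Cp/\e\big)+\beta A_1-C,$$
with $C$ independent of $A_1$ and $A_2$. Choose $A_1\ge C/\beta$. Since $p/\e\le2\e^{-1}e^{-\beta(t-t_0)/\e^2}+A_1a$, a large $A_2$ gives $\mathcal Lu^+\ge0$. The operator $\mathcal L$ is local, $\mathcal L\ue=0$ and $\partial_\nu u^+=0$, so the comparison principle concludes the proof.

\medskip
From Lemma \ref{barrier} and (\ref{decay}) we obtain, on $[t_0,t_1]$,
\begin{equation}\label{point}
|\ue-\alpha_\pm|\le p+Ce^{-c(|d-Y|-a)/\e}\quad\mbox{where }\pm(d-Y)\ge a .
\end{equation}
In view of (\ref{ap}) and $|\ue|\le C$, this implies
\begin{equation}\label{L1}
\int_{\{d>Y\}}|\ue-\alpha_+|\,dx+\int_{\{d<Y\}}|\ue-\alpha_-|\,dx\le Cb .
\end{equation}

\subsection{The mass constraint}

The fractions $\rho_-=|\Omega^-(t)|/|\Omega|$ and $\rho_+=1-\rho_-$ do not depend on $t$. Set
$$S=\rho_+y_++\rho_-y_-,\qquad D=y_+-y_-,\qquad\mathcal R=b+W^2 .$$
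Then $y_+=S+\rho_-D$ and $y_-=S-\rho_+D$. The function $\mathcal R$ is nondecreasing, and $\mathcal R\ge\e$.

Conservation of mass gives $\av{\ue}=\rho_+-\rho_-+O(\eta)$. We also have $|\{d<Y\}|=|\Omega^-(t)|+|\gamma_t|Y+O(Y^2)$. Inserting both in (\ref{L1}), we find
\begin{equation}\label{S}
S=\frac{2|\gamma_t|}{|\Omega|}\,Y+O(\mathcal R).
\end{equation}
With $k=k_+\rho_-+k_-\rho_+>0$, equations (\ref{ode}) and (\ref{speed}) give
\begin{align}
\e^2D'&=-(k_+y_+-k_-y_-)+O(\mathcal R)=-kD+(k_--k_+)S+O(\mathcal R),\label{D}\\
\e\sigma Y'&=-(k_+y_++k_-y_-)+O(\mathcal R).\label{Y}
\end{align}
Now
$$k_+y_++k_-y_-=c_1S+c_2(k_+y_+-k_-y_-),\qquad c_1=\frac{2k_+k_-}k,\quad c_2=\frac{k_+\rho_--k_-\rho_+}k .$$
By (\ref{S})--(\ref{Y}) and $\e|D|\le\mathcal R$, the function $\tilde Y=\sigma Y-c_2\e D$ therefore satisfies
$$\e\tilde Y'=-c_1S+O(\mathcal R)=-\frac{2c_1|\gamma_t|}{\sigma|\Omega|}\,\tilde Y+O(\mathcal R),\qquad|\tilde Y(t_0)|\le C\e .$$
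The damping coefficient is bounded below and $\mathcal R$ is nondecreasing, so $|\tilde Y|\le C\mathcal R$. Hence $|Y|+|S|\le C\mathcal R$. The same argument applied to (\ref{D}), with $D(t_0)=0$, gives $|D|\le C\mathcal R$. Thus
$$W\le C_*(b+W^2)\quad\mbox{on }[t_0,t_1].$$
Fix $w_0\le1/(2C_*)$. Then $W\le2C_*(\eta+\int_{t_0}^tW)$, and Gronwall's inequality with (\ref{ap}) gives $W+a\le C\eta$. For small $\eta_0$ this is less than $w_0$, so $t_1=T$.

Since $|d(\cdot,t)|\le|d(\cdot,t_0)|+C(t-t_0)$, the function $p$ is bounded by the right side of (\ref{est}). Hence (\ref{point}) yields (\ref{est}) where $|d|\ge C\eta$. Where $|d|\le C\eta$, the estimate follows from $|\ue|\le C$. Theorem \ref{th1} is proved.

\begin{rem}
Estimate (\ref{est}) implies $\e|\lame|\le C\eta$. If $|g^\e|\le1$, comparison then gives $|\ue|\le1+C\eta$, so $f$ may be modified outside a neighbourhood of $[-1,1]$. For such data, Theorem \ref{th1} holds under (\ref{f1}) alone, which is the hypothesis of \cite{chl}.
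\end{rem}

\section{Solutions with bounded energy}

From now on we assume (\ref{hyp2}) and take $\e$ small. For a function $\phi$ with $\partial_\nu\phi=0$, set
$$w_\e(\phi)=-\e\Delta\phi-\e^{-1}f(\phi),\qquad\mathbf S_\e(\phi)=e_\e(\phi)I-\e\nabla\phi\otimes\nabla\phi .$$
Since $\dv\mathbf S_\e=w_\e\nabla\phi$, every $\psi\in C^1(\bar\Omega;\R^n)$ satisfies
\begin{equation}\label{stress}
\iom\mathbf S_\e:D\psi=-\iom w_\e\nabla\phi\cdot\psi+\int_{\partial\Omega}e_\e\,\nu\cdot\psi .
\end{equation}
For the solution itself, $w_\e(\ue)=-\e\ue_t-\lame$. If $\psi\cdot\nu=0$ on $\partial\Omega$, it follows that
\begin{equation}\label{weak}
\iom\mathbf S_\e(\ue):D\psi=\iom\e\ue_t\nabla\ue\cdot\psi-\lame\iom\ue\dv\psi .
\end{equation}
The following bound goes back to \cite{bs}. A proof is included in Appendix A.

\begin{lemme}\label{mult}
For every $T>0$, $\int_0^T(\lame)^2\,dt\le C(T)$.
\end{lemme}

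As pointed out in \cite{t1}, this does not control $\e^{-1}\iint w_\e(\ue)^2$, the quantity on which the varifold theory rests. We shall control it for the normalized function instead.

Let $\alpha_\pm$ now be the solutions of (\ref{ode}) with $\alpha_\pm(0)=\pm(M+1)$, and put $\phi^\e=(\ue-m)/\ell$. On bounded sets $|f|+|1-s^2|\le C\sqrt F$, so (\ref{energy}) gives $\e|\lame|\le C\sqrt\e$. Hence $\pm\alpha_\pm$ stay in $[1-p_0,M+1]$, with $p_0$ as in section 4. There $f(\alpha_\pm)y_\pm\le-cy_\pm^2$, and therefore
\begin{equation}\label{kappa}
\kappa(t)\le Ce^{-ct/\e^2}+\frac C\e\int_0^te^{-c(t-s)/\e^2}|\lame(s)|\,ds\le Ce^{-ct/\e^2}+C\sqrt\e .
\end{equation}
The maximum principle shows that $\alpha_+-\ue$ and $\ue-\alpha_-$ are at least $e^{-Ct/\e^2}$. Thus
\begin{equation}\label{strict}
1-(\phi^\e)^2\ge ce^{-Ct/\e^2}>0 .
\end{equation}

\subsection{A discrepancy estimate}

Bounding the discrepancy by the maximum principle is a method of Modica \cite{mo}, developed in \cite{il,son,ht}. The correction used below vanishes linearly at the wells. This makes the bound relax on the time scale $\e^2$, so that square integrability of $\lame$ suffices.

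\begin{lemme}\label{disc}
There are functions $\Lambda^\e(t)$ with $\int_\e^T(\Lambda^\e)^2\,dt\le C(T)$ such that
$$\xi_\e(\phi^\e)\le\Lambda^\e(t)\big(1-(\phi^\e)^2\big),\qquad\kappa(t)\le\e\Lambda^\e(t)\qquad\mbox{for }x\in\bar\Omega,\ t\ge\e .$$
\end{lemme}
{\bf Proof.} Let $Q(s)=\cosh N-\cosh Ns$, which is comparable to $1-s^2$ on $[-1,1]$. For a large fixed $N$ there is $c_1>0$ with
\begin{equation}\label{Q}
fQ'+2FQ''\le-c_1(1-s^2),\qquad2QQ''-Q'^2\le-c_1\qquad\mbox{on }[-1,1].
\end{equation}
Near $\pm1$, the first inequality holds because $sf(s)\ge c(1-s^2)$ and $Q''<0$. Elsewhere $F\ge c$, and the left side is at most $N(|f|-2NF)\cosh Ns$. The second inequality follows from $Q''<0$ and $Q'(\pm1)\ne0$.

We work in the variables $x/\e$ and $\tau=t/\e^2$, and write $\phi=\phi^\e$. The principal curvatures of $\partial(\Omega/\e)$ are $O(\e)$, so the Neumann condition gives $\partial_\nu|\nabla\phi|^2\le C_0\e|\nabla\phi|^2$. Choose a smooth function $\varrho$ of the distance to the boundary with $\|\varrho-1\|_{C^2}\le C\e$, and with $\varrho=1$ and $\partial_\nu\varrho=(C_0+1)\e$ on the boundary.

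The constants $\kappa_1,c_2,C_2$ below depend only on $f$ and $\Omega$. By (\ref{kappa}), there is a fixed $\tau_1\ge1$ such that $\kappa+\e\le\kappa_1$ for $\tau\ge\tau_1$. For such $\tau$ set
$$Z=\tfrac12|\nabla\phi|^2-\varrho\,G(\phi,\tau),\qquad G(s,\tau)=F(s)+a(\tau)Q(s),\qquad a'=-c_2a+C_2(\kappa+\e).$$
By (\ref{reg}) and (\ref{strict}), we can choose $a(\tau_1)>0$, independently of $\e$, so that $Z(\cdot,\tau_1)<0$. We claim that $Z$ stays negative.

Otherwise there is a first time at which $Z$ has a zero maximum. At such a point $|\nabla\phi|^2=2\varrho G>0$. The point is not on the boundary, since there we would have $\partial_\nu Z\le-\e G<0$. At an interior point,
$$0\le Z_\tau-\Delta Z=-|D^2\phi|^2+(h_s+\varrho G_{ss})|\nabla\phi|^2-\varrho G_\tau-\varrho G_sh+2G_s\nabla\varrho\cdot\nabla\phi+G\Delta\varrho .$$
From $\nabla Z=0$ we get $D^2\phi\,\nabla\phi=\varrho G_s\nabla\phi+G\nabla\varrho$, and hence $|D^2\phi|^2\ge\varrho^2G_s^2+G_s\nabla\varrho\cdot\nabla\phi$. Consequently
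$$0\le-\varrho a'Q+\big\{2G(G_{ss}+h_s)-G_s(G_s+h)\big\}+C\e\big(G_s^2+h^2+G+G|G_{ss}|\big).$$
Write $p=1-\phi^2>0$. The last term is at most $C\e(p+ap+a^2)$. The term in braces equals
$$a(fQ'+2FQ'')+a^2(2QQ''-Q'^2)+j(f-aQ')+2j_s(F+aQ).$$
By (\ref{j}), $|j|\le C\kappa p$ and $|j_s|\le C\kappa$. With (\ref{Q}), we obtain
$$0\le2c_2aQ-\tfrac12C_2(\kappa+\e)Q-c_1(ap+a^2)+C(\kappa+\e)(p+ap+a^2),$$
where $C$ depends only on $f$ and $\Omega$. If $c_2$ and $\kappa_1$ are small and $C_2$ is large, the right side is negative. This contradiction proves the claim.

In the original variables, $Z<0$ implies $\xi_\e(\phi)\le C(1+a/\e)(1-\phi^2)$. Take $\Lambda^\e=C(1+(a+\kappa)/\e)$. By (\ref{kappa}) and the equation for $a$, for $t\ge\e$ this is at most a constant plus the convolution of $|\lame|$ with a kernel bounded in $L^1(\R^+)$. Young's inequality and Lemma \ref{mult} finish the proof.

\subsection{Energy estimates}

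\begin{lemme}\label{en}
For $t\ge\e$, $E_\e(\phi^\e)\le C$. For every $T$,
\begin{gather}
\int_\e^T\!\!\iom\Big\{\e(\phi^\e_t)^2+\e^{-1}w_\e(\phi^\e)^2\Big\}\le C(T),\label{will}\\
\int_\e^T\!\!\iom\Big\{\e\big|\nabla\ue\otimes\nabla\ue-\nabla\phi^\e\otimes\nabla\phi^\e\big|+\e^{-1}|F(\ue)-F(\phi^\e)|\Big\}\to0,\label{same}\\
\int_\e^T\!\!\iom\e\big(\ue_t\nabla\ue-\phi^\e_t\nabla\phi^\e\big)\cdot\psi\to0\qquad\forall\psi\in C^1(\bar\Omega\times[0,T];\R^n).\label{flux}
\end{gather}
\end{lemme}
{\bf Proof.} We drop the superscripts. For $t\ge\e$ we have $\kappa\le C\sqrt\e$, $\nabla u=\ell\nabla\phi$ with $\ell=1+O(\kappa)$, and
$$|F(u)-F(\phi)|\le C\kappa\sqrt{F(u)}+C\kappa^2 .$$
The inner integral in (\ref{same}) is thus at most $C\kappa/\sqrt\e\le C\min\{1,\sqrt\e\Lambda^\e\}$. This proves the energy bound and (\ref{same}).

By (\ref{phi}), $w_\e(\phi)=-\e\phi_t+j/\e$. Moreover
$$\e^{-3}\iom j^2\le C\e^{-3}\kappa^2\iom F(\phi)\le C(\Lambda^\e)^2 .$$
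Hence
$$\frac d{dt}E_\e(\phi)=\iom w_\e(\phi)\phi_t\le-\frac12\iom\e\phi_t^2+C(\Lambda^\e)^2,$$
and (\ref{will}) follows.

Next, $m'+\ell'\phi=u_t-\ell\phi_t$. Since $\av{\phi^2}=1+o(1)$ and $|\av\phi|\le1-1/M+o(1)$ uniformly in $t\ge\e$,
$$\int_\e^T\e(m'^2+\ell'^2)\,dt\le C\int_\e^T\!\!\iom\e(m'+\ell'\phi)^2\le C(T).$$
Now write
$$\e u_t\nabla u-\e\phi_t\nabla\phi=(\ell^2-1)\,\e\phi_t\nabla\phi+\e\ell\,\nabla\big(m'\phi+\tfrac12\ell'\phi^2\big).$$
The first term is $O(\sqrt\e)$ in $L^1$. After an integration by parts in $x$, boundary term included, the second contributes at most $C\|\psi\|_{C^1}\int_\e^T\e(|m'|+|\ell'|)\,dt=O(\sqrt\e)$. This proves (\ref{flux}).

\section{Geometric measure theory: a fixed time}

For $n=2,3$ and in the interior, R\"oger and Sch\"atzle \cite{rsch} proved a result of the following type without pointwise hypotheses. The bound on the discrepancy allows a short proof in every dimension and up to the boundary.

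\begin{pro}\label{slice}
Along a sequence $\e\to0$, let $\phi=\phi_\e\in C^2(\bar\Omega;[-1,1])$ satisfy $\partial_\nu\phi=0$, the bounds (\ref{reg}), and, for some constant $L$,
$$E_\e(\phi)+\e^{-1}\iom w_\e(\phi)^2\le L,\qquad\xi_\e(\phi)\le L(1-\phi^2).$$
Assume that $\mu_\e:=e_\e(\phi)\,dx\rightharpoonup\mu$ on $\bar\Omega$. Then $\xi_\e(\phi)\to0$ in $L^1(\Omega)$, and $\mu=\sigma N\,\cH\llcorner\Sigma$ with $\Sigma$ countably rectifiable and $N$ integer valued. Moreover $\mathbf S_\e(\phi)\,dx\rightharpoonup\Pi\mu$, where $\Pi$ is the orthogonal projection onto the tangent plane of $\Sigma$.
\end{pro}

The first two steps of the proof adapt arguments of \cite{ht,rsch}. The third uses the argument behind Allard's strong constancy lemma \cite{al2}. For a related use of the stress tensor see \cite{dp}, and for integrality at the boundary in the stationary case see \cite{lps}.

We write $e,\xi,w,\mathbf S$ for the quantities associated with $\phi$, extended by zero outside $\Omega$. Balls are closed. By (\ref{stress}), the divergence of $\mathbf S$ in $\R^n$ is a measure whose total variation is
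$$\beta_\e=|w\nabla\phi|\,dx+e\,\cH\llcorner\partial\Omega .$$
The first part has bounded mass by the Cauchy--Schwarz inequality. Taking for $\psi$ an extension of $\nu$ in (\ref{stress}) then shows that $\beta_\e(\R^n)\le C$.

\subsection{The energy near the wells}

For small $\delta>0$, we claim that
\begin{equation}\label{tail}
\mu_\e(\{|\phi|\ge1-\delta\})\le C(\delta+\sqrt\e).
\end{equation}
Let $k$ be the continuous function which equals $-f$ for $|s|\ge1-\delta$, vanishes at $0$, and is affine on $[-1+\delta,0]$ and on $[0,1-\delta]$. Then
$$\iom\Big\{\e k'(\phi)|\nabla\phi|^2-\e^{-1}f(\phi)k(\phi)\Big\}=\iom wk(\phi)\le C\sqrt\e .$$
For $1-\delta\le|s|\le1$ we have $k'\ge c$ and $-fk\ge cF$. For $|s|<1-\delta$ we have $|k|+|k'|\le C\delta$. There also $-fk\ge-C\delta F$, because $-fk\ge0$ in fixed neighbourhoods of $\pm1$ and $F\ge c$ elsewhere. This proves (\ref{tail}).

\subsection{Equipartition and rectifiability}

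Let $G_\e$ be the set of $x\in\Omega$ such that $|\phi(x)|\le1-\delta$ and
$$\beta_\e(B_r(x))\le\delta^{-1}\mu_\e(B_r(x))\qquad\forall r\in(0,1].$$
By (\ref{tail}) and Besicovitch's covering theorem,
\begin{equation}\label{bad}
\mu_\e(\R^n\setminus G_\e)\le C(\delta+\sqrt\e).
\end{equation}
Fix $x\in G_\e$ and write $B_r=B_r(x)$. We have ${\rm tr}\,\mathbf S=(n-1)e-\xi$ and $\mathbf S\le eI$. Testing (\ref{stress}) with radial cut-offs of $y\mapsto y-x$ gives, for a.e.\ $r$,
$$(n-1)\mu_\e(B_r)-\int_{B_r}\xi\le r\frac d{dr}\mu_\e(B_r)+r\beta_\e(B_r).$$
Write $\xi=\xi^+-\xi^-$. Since $\xi^+\le L$, the function $\Theta(r)=e^{r/\delta}r^{1-n}\mu_\e(B_r)$ satisfies
$$\Theta'(r)\ge r^{-n}\int_{B_r}\xi^--C\qquad(0<r\le\delta).$$
By (\ref{reg}), $|\phi|\le1-\delta/2$ in $\Omega\cap B_{c\delta\e}$, so $\Theta(\e)$ has a positive lower bound depending on $\delta$. Integrating, we find constants $r_\delta,c_\delta,C_\delta>0$, independent of $\e$ and $x$, such that
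\begin{equation}\label{dens}
\mu_\e(B_r)\ge c_\delta r^{n-1}\quad(\e\le r\le r_\delta),\qquad
\int_\e^{r_\delta}\frac{\int_{B_r}\xi^-}{\mu_\e(B_r)}\,\frac{dr}r\le C_\delta .
\end{equation}
Every point of $G_\e$ is therefore the centre of a ball $B$ with $\int_B\xi^-\le C_\delta\,\mu_\e(B)/\log(r_\delta/\e)$. Besicovitch's theorem gives $\int_{G_\e}\xi^-\to0$. Since $|\xi|\le e$ and $\delta$ is arbitrary, (\ref{bad}) shows that $\xi^-\to0$ in $L^1$. Also $\int\xi^+\le L\iom(1-\phi^2)\le C\sqrt\e$. Thus $\xi\to0$ in $L^1$.

Along a subsequence, the sets $\bar G_\e$ converge in the Hausdorff sense to a compact set $G$, possibly empty. By (\ref{bad}) and (\ref{dens}), $\mu(\R^n\setminus G)\le C\delta$, and $\mu(B_r(x))\ge c_\delta r^{n-1}$ for $x\in G$ and $r\le r_\delta$. Hence $\mu$ has positive lower $(n-1)$-density $\mu$-almost everywhere.

Consider the varifolds with weight $\e|\nabla\phi|^2dx$ and tangent plane $(\nabla\phi)^\perp$. Since
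$$\mathbf S=\big(\e|\nabla\phi|^2I-\e\nabla\phi\otimes\nabla\phi\big)-\xi I,\qquad\e|\nabla\phi|^2=e+\xi,$$
any limit varifold has weight $\mu$, and its first variation is $\psi\mapsto\lim\int\mathbf S:D\psi$. This is bounded by $C\|\psi\|_{L^\infty}$. Allard's rectifiability theorem \cite[5.5]{al1} states that a varifold is rectifiable if its first variation is a Radon measure and its weight has positive upper density almost everywhere. Therefore $\mu=\vartheta\,\cH\llcorner\Sigma$ with $\Sigma$ countably rectifiable, and $\mathbf S\,dx\rightharpoonup\Pi\mu$. As $\Pi$ is determined by $\mu$, the whole sequence converges.

\subsection{Integrality}

\paragraph{Blow-up}
Let $\delta$ run through a sequence tending to $0$. After extraction, $\beta_\e\rightharpoonup\beta$, and $\mu_\e\llcorner\{|\phi|\ge1-\delta\}\rightharpoonup t_\delta\,\mu$ for each $\delta$. The densities $t_\delta$ decrease as $\delta\downarrow0$, and they tend to $0$ almost everywhere by (\ref{tail}). Hence $\mu$-almost every $x_0$ has the following properties:
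\begin{itemize}
\item $\mu$ has a tangent plane at $x_0$, with multiplicity $\vartheta=\vartheta(x_0)\in(0,\infty)$;
\item $x_0$ is a $\mu$-Lebesgue point of $\Pi$ and of every $t_\delta$, and $t_\delta(x_0)\to0$;
\item $\beta(B_r(x_0))=O(r^{n-1})$ as $r\to0$.
\end{itemize}
Fix such a point. We must show that $\vartheta/\sigma$ is an integer.

Choose coordinates $x=(x',x_n)$ in which $x_0=0$ and the tangent plane is $\{x_n=0\}$. If $x_0\in\partial\Omega$, this plane is tangent to $\partial\Omega$, because $\mu$ is supported in $\bar\Omega$; we then take $\nu(x_0)=-\mathbf e_n$. Replace $\phi(x)$ by $\phi(rx)$ and $\e$ by $\e/r$, where $r\to0$ sufficiently slowly. This preserves (\ref{reg}). It multiplies $\mu_\e$ by $r^{1-n}$ and $\beta_\e$ by $r^{2-n}$. Keeping the same notation, we obtain by a diagonal argument a sequence with $\e\to0$ and
\begin{gather}
\mu_\e\rightharpoonup\vartheta\,\cH\llcorner\{x_n=0\},\qquad\beta_\e(B_3)+\int_{B_3}\big(|\xi|+\e|\nabla'\phi|^2\big)\to0,\label{blow}\\
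\limsup\mu_\e\big(B_3\cap\{|\phi|\ge1-\delta\}\big)\le Ct_\delta(x_0)\quad\mbox{for each }\delta.\label{blow2}
\end{gather}
The statement on $\nabla'\phi$ comes from $\e\nabla\phi\otimes\nabla\phi\,dx\rightharpoonup(I-\Pi)\mu$. In $B_3$, the rescaled domain is either everything, or the region above a graph that tends to $\{x_n=0\}$ in $C^1$.

\paragraph{The energy on vertical lines}
Let $0\le\zeta\le1$ be smooth, compactly supported in $\{|x'|<1,\,|x_n|<1\}$, and equal to $1$ on $\{|x'|\le\frac12,\,|x_n|\le\frac12\}$. Set
$$\rho(x')=\int\zeta e\,dx_n,\qquad A(x')=\int\zeta\,\e\nabla'\phi\otimes\nabla'\phi\,dx_n .$$
Integrate the first $n-1$ components of $\dv(\zeta\mathbf S)=\zeta\dv\mathbf S+\mathbf S\nabla\zeta$ with respect to $x_n$. This gives
$$\nabla'\rho=\dv'A+b,$$
where $A\to0$ in $L^1$, and the measures $b$ have bounded mass and support in $\{|x'|\le1\}$. Let $\mathcal K$ be the gradient of the fundamental solution of the Laplacian in $\R^{n-1}$. Since $\rho$ has compact support,
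$$\rho=\mathcal K*\dv'A+\mathcal K*b .$$
The first term tends to $0$ in distributions. It also tends to $0$ in measure, by the weak $(1,1)$ inequality of Calder\'on and Zygmund. The second term is relatively compact in $L^1_{loc}$, because $\mathcal K\in L^1_{loc}$. Since $\rho\to\vartheta\zeta(\cdot,0)$ in distributions, the second term converges to this function in $L^1_{loc}$. We conclude that $\rho\to\vartheta$ in measure on $\{|x'|\le\frac12\}$.

\paragraph{Counting the layers}
Fix $\delta$. Let $I$ be the interval of those $s\in[-1,1]$ for which $(x',s)$ lies in the closure of the rescaled domain. By the last conclusion, (\ref{blow}), (\ref{blow2}) and Chebyshev's inequality, we can choose $x'=x'_\e$ with $|x'|\le\frac12$ such that, with $z(s)=\phi(x',s)$,
\begin{gather*}
\int_Ie\,ds\to\vartheta,\qquad\int_I\big(|\xi|+\e|\nabla'\phi|^2+e\,\mathbf 1_{\{|s|\ge1/2\}}\big)\,ds\to0,\\
\int_{I\cap\{|z|\ge1-\delta\}}e\,ds\le C\big(t_\delta(x_0)+\delta\big).
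\end{gather*}
The function $J=\frac12\e^2z'^2-F(z)$ satisfies $\e^{-1}\int_I|J|\,ds\to0$. By (\ref{reg}) it is uniformly H\"older continuous in $s/\e$. Hence $J\to0$ uniformly on $I$. For small $\e$, it follows that $z'\ne0$ wherever $|z|\le1-\delta$.

The same reasoning gives $F(z)\to0$ at an endpoint $s=\pm1$ of $I$. At an endpoint on the boundary of the domain, $\e z'=\e\nabla\phi\cdot(\mathbf e_n+\nu)\to0$, so again $F(z)\to0$. Thus $|z|>1-\delta$ at both ends of $I$. The set $\{|z|<1-\delta\}$ therefore consists of finitely many intervals, say $N_\e$, on each of which $z$ crosses $(-1+\delta,1-\delta)$ monotonically. Since
$$0\le e-P(z)|z'|\le\e^{-1}|J|+\tfrac12\e|\nabla'\phi|^2,$$
we obtain
$$\Big|\vartheta-N_\e\int_{-1+\delta}^{1-\delta}P\Big|\le C\big(t_\delta(x_0)+\delta\big)+o(1).$$
Letting $\e\to0$ and then $\delta\to0$ shows that $\vartheta/\sigma$ is an integer. Proposition \ref{slice} is proved.

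\section{The weak solution}

We now prove Theorem \ref{th2}, following the scheme of \cite{mr1,mr2} for the passage to the limit. Subsequences are extracted without further mention, and diagonally in $T$. The time interval $(0,\e)$ is negligible by (\ref{energy}).

\paragraph{Compactness}
We have $|\nabla\Phi(\ue)|\le e_\e(\ue)$ and, for bounded $\zeta$,
\begin{equation}\label{time}
\iint|\zeta\,\partial_t\Phi(\ue)|\le\Big(2M\iint\zeta^2e_\e(\ue)\Big)^{1/2}.
\end{equation}
Hence $\Phi(\ue)$ is bounded in $L^\infty(0,T;BV)\cap C^{1/2}([0,T];L^1)$. As $\Phi$ is strictly increasing and $\iom F(\ue)\le M\e$, we get $\ue\to\chi$ in $C([0,T];L^1)$, with $\chi(\cdot,t)\in BV(\Omega;\{\pm1\})$ and $\Phi(\chi)=\sigma(1+\chi)/2$. Lemma \ref{mult} gives $\lame\rightharpoonup\lambda$.

For smooth $\zeta(x,t)$,
\begin{equation}\label{local}
\frac d{dt}\iom\zeta e_\e(\phi^\e)=\iom\Big\{\zeta_te_\e(\phi^\e)-\e\phi^\e_t\nabla\phi^\e\cdot\nabla\zeta+\zeta w_\e(\phi^\e)\phi^\e_t\Big\}.
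\end{equation}
By Lemma \ref{en}, the right side is bounded in $L^1(\e,T)$. Apply Helly's theorem to a countable dense set of functions $\zeta(x)$. This yields measures $\mu_t$ with $e_\e(\phi^\e(\cdot,t))\,dx\rightharpoonup\mu_t$ for every $t>0$. By (\ref{same}), the same convergence holds for $e_\e(\ue(\cdot,t))$ at almost every $t$. Statement (i) follows.

\paragraph{The time slices}
The function $L_\e(t)=\Lambda^\e(t)^2+\e^{-1}\iom w_\e(\phi^\e)^2$ is bounded in $L^1(\e,T)$. By Fatou's lemma, for almost every $t$ it is bounded along some subsequence. Lemmas \ref{disc} and \ref{en} show that Proposition \ref{slice} applies to $\phi^\e(\cdot,t)$ along any such subsequence. This gives the form of $\mu_t$ in (ii). Let $\Pi$ denote the corresponding tangent projection.

For a continuous matrix field $\Psi$, the functions
$$R_\e(t)=\iom|\xi_\e(\phi^\e)|+\Big|\iom\mathbf S_\e(\phi^\e):\Psi-\int\Pi:\Psi\,d\mu_t\Big|$$
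are uniformly bounded on $(\e,T)$. For each $L$, the proposition gives $R_\e\mathbf 1_{\{L_\e\le L\}}\to0$ almost everywhere, while $|\{L_\e>L\}|\le C(T)/L$. Hence $\int_\e^TR_\e\,dt\to0$. With (\ref{same}), we conclude that $\xi_\e(\ue)\to0$ in $L^1(\Omega\times(0,T))$ and
\begin{equation}\label{conv}
\mathbf S_\e(\ue)\,dx\,dt\rightharpoonup\Pi\mu,\qquad\e\nabla\ue\otimes\nabla\ue\,dx\,dt\rightharpoonup(I-\Pi)\mu .
\end{equation}

\paragraph{The law of motion}
By (\ref{energy}), the measures $-\e\ue_t\nabla\ue\,dx\,dt$ converge to a vector measure $\mathbf m$ on $\bar\Omega\times\R^+$. For continuous $\psi$ with compact support in $\bar\Omega\times(0,t)$, the Cauchy--Schwarz inequality and (\ref{conv}) give
$$\Big|\int\psi\cdot d\mathbf m\Big|^2\le\Big(\liminf_{\e\to0}\int_0^t\!\!\iom\e(\ue_t)^2\Big)\int|(I-\Pi)\psi|^2\,d\mu .$$
Therefore $\mathbf m=v\mu$ with $v\in L^2(\mu)$ and $\Pi v=0$, which completes (ii). The same inequality and (\ref{energy}) give (v).

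Next multiply (\ref{weak}) by a test function of $t$, integrate, and let $\e\to0$. The last term converges because $\iom\ue\dv\psi$ converges uniformly in $t$. Letting $\psi$ range over a countable dense set, we obtain (iii).

\paragraph{The velocity}
Integrate (\ref{local}) in time, for $\zeta\in C_c^\infty(\R^n\times(0,T))$. By (\ref{will}), the last term contributes at most $C(T)\|\zeta\|_{L^\infty}$. By (\ref{flux}), the first two terms converge to $\int(\zeta_t+v\cdot\nabla\zeta)\,d\mu$. This is the inequality in (iv), which extends to $C^1_c$ by density.

It remains to prove the transport equation. Let $D=(\nabla,\partial_t)$, let $\varrho(x,t)$ be of class $C^1$, and let $k\in C_c^\infty(\R)$ satisfy $k'(0)=1$. Apply the inequality just proved to $\delta\,k(\varrho/\delta)\,\zeta$ and let $\delta\to0$. We find
$$\int_{\{\varrho=0\}}\zeta\,(v,1)\cdot D\varrho\,d\mu=0 .$$
Thus, on any $C^1$ hypersurface of space-time, $(v,1)$ is tangent to the hypersurface $\mu$-almost everywhere.

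By (i) and (\ref{time}), $D\chi$ is a measure which is absolutely continuous with respect to $\mu$. By De Giorgi's structure theorem, it is concentrated on countably many $C^1$ hypersurfaces and is normal to them. Hence $(v,1)\cdot D\chi=0$, and the proof of Theorem \ref{th2} is complete.

\paragraph{Appendix A: Proof of Lemma \ref{mult}.}
We claim that there is $c>0$ such that, for all small $\e$ and all $t$, some $\psi\in C_c^1(\Omega;\R^n)$ satisfies
$$\|\psi\|_{C^1}\le1,\qquad\iom\ue(\cdot,t)\dv\psi\ge c .$$
Otherwise the supremum over $\psi$ tends to $0$ along a sequence $(\e,t_\e)$ with $\e\to0$. Since $\Phi(\ue(\cdot,t_\e))$ is bounded in $BV$, a subsequence of $\ue(\cdot,t_\e)$ converges in $L^1$ to a function with values $\pm1$. This limit has zero gradient, so it is constant, which contradicts $|\av{\ue}|\le1-1/M$.

With this $\psi$, (\ref{weak}) gives $(\lame)^2\le C\big(1+\iom\e(\ue_t)^2\big)$. The lemma follows from (\ref{energy}).

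\paragraph{Appendix B: Pointwise convergence of the data does not suffice.}
Let $n\ge2$ and $\Omega=\{|x|<4\}$. The unit sphere is a stationary solution of (\ref{motion}). For a set $\{|x|<r_0\}\cup\{r_1<|x|<r_2\}$, equation (\ref{motion}) reads
\begin{gather*}
r_0'=\bar K-\frac{n-1}{r_0},\qquad r_1'=-\bar K-\frac{n-1}{r_1},\qquad r_2'=\bar K-\frac{n-1}{r_2},\\
\bar K=(n-1)\,\frac{r_0^{n-2}-r_1^{n-2}+r_2^{n-2}}{r_0^{n-1}+r_1^{n-1}+r_2^{n-1}} .
\end{gather*}
At $(r_0,r_1,r_2)=(1,2,2)$ we have $0<\bar K<n-1$. Near this point, therefore, $r_0'\le-c$ and $(r_2-r_1)'>0$. For large $k$, the solutions starting from $(1,\,2+1/k,\,2+2/k)$ define smooth flows on a common interval $[0,T]$, with $r_0(T)\le1-cT$ and $r_1(T)>1$.

Let $d_k$ be the initial signed distance functions. Apply Corollary \ref{cor1} to the data $\theta_0(d_k/\e)$ for each $k$, and then let $k=k(\e)\to\infty$ slowly enough, with $\e k(\e)\to0$. The resulting data have bounded energy. They converge at every point to $-1$ inside the unit sphere and to $+1$ outside it. Nevertheless $\ue(x,T)\to+1$ for $1-cT<|x|<1$.

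\end{document}
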